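\documentclass[12pt,leqno,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\g}{\mathfrak g}
\newcommand{\gc}{\mathfrak g_{\mathbf C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum skew information and the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rate at which one macroscopic quantum state can be converted
into another by thermal operations when no external source of coherence is
available. The only obstructions are the free energy, the unbroken symmetries
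and the metric adjusted skew informations, the latter in a matrix version if
there are several conserved quantities. This holds for arbitrary mixed product
states. It also holds for the Gibbs states of any translation invariant finite
range interaction without phase coexistence, in any dimension and including
critical points. If only the conservation laws are imposed, the free energy
drops out. We then obtain the conversion law for states that break a compact
Lie group symmetry, previously known for product states.
\end{abstract}

\section{Introduction}

Wigner and Yanase \cite{WY} introduced their skew information to measure the
information in a state relative to a conserved observable. Hansen
\cite{Hansen} found one such measure $I^f$ for each regular quantum Fisher
information, and Audenaert, Cai and Hansen \cite{ACH} ordered these measures
by comparing different functions $f$ in a fixed state. We study the opposite
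comparison. What follows if one state has more skew information than another
for every $f$? We prove that for macroscopic systems these inequalities,
together with a condition on the unbroken symmetries, are exactly what is
needed to convert the first state into the second while respecting the
conservation law. For operations driven by a heat bath, only the free energy
has to be added.

The problem is basic to quantum thermodynamics. Brand\~ao et al.\ \cite{BHORS}
showed that the free energy determines the conversion rate between product
states under thermal operations, provided that coherence is supplied from
outside. Sagawa et al.\ \cite{Sagawa} extended this to ergodic states of spin
systems. Without such a supply there are further constraints \cite{LJR}, and
they persist for many copies \cite{M20,M22}. Two recent papers come closest to
ours. Yamaguchi and Tajima \cite{YT} found the rate between arbitrary product
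states under covariant channels, in terms of a one-parameter family of Fisher
information matrices. Yamanouchi and Shiraishi \cite{YS} showed that the rate
between \emph{pure} product states under thermal operations is governed by the
free energy and the energy variance. See also \cite{MT} for finite groups. To
our knowledge the thermal rate was not known for general mixed states, nor the
covariant rate for interacting Gibbs states.

We determine both rates. Suppose for instance that the energy levels are
integers and that every period of $\rho$ is a period of $\sigma$. The optimal
rate of conversion from $\rho$ to $\sigma$ under thermal operations is then
\[
\min\left\{\frac{\mathcal F(\rho)}{\mathcal F(\sigma)}\,,\
\inf_f\frac{I^f(\rho)}{I^f(\sigma)}\right\},
\]
where $\mathcal F$ is the excess free energy and $I^f$ the skew information
per site.

As in \cite{YT} we estimate the group element, pass to a Gaussian model and
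compare Gaussian models. For product states the passage to Gaussian models is
the local asymptotic normality of \cite{KG,YT}, and a version for quantum
Markov chains is found in \cite{GK}. We use the fluctuation operators of
Goderis, Verbeure and Vets \cite{GVV}, but we assume neither decay of
correlations nor a central limit theorem. Commutators of fluctuation operators
obey the law of large numbers, and this turns out to be enough.

\subsection{Basic notations and definitions}

Let $\rho$ be a density matrix with eigenvalues $p_i$. We write matrices in an
eigenbasis of $\rho$ and set
\[
\ip AB_\rho=\Tr\rho(A^*B+BA^*),\qquad
(D_\rho A)_{ik}=\frac{p_k-p_i}{p_k+p_i}\,A_{ik}.
\]
Thus $\|A\|_\rho^2=\|A\rho^{1/2}\|_2^2+\|\rho^{1/2}A\|_2^2$, and matrices of
norm zero are disregarded. Up to a factor, $D_\rho$ is Holevo's commutation
operator \cite{Holevo}. It is a self-adjoint contraction satisfying
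\[
\ip{D_\rho A}{B}_\rho=\Tr\rho[A^*,B],\qquad (D_\rho A)^*=-D_\rho A^*.
\]
For $-1<s<1$ and any matrix $A$ we define
\begin{equation}\label{J}
\begin{split}
J^s_\rho(A)&=\ip{D_\rho A}{(1+sD_\rho)^{-1}D_\rho A}_\rho\\
&=\max_B\,\Tr\rho\Bigl(2\Rea[A^*,B]-(1+s)B^*B-(1-s)BB^*\Bigr).
\end{split}
\end{equation}

Let $\mathcal F_{\text{op}}$ be the set of positive operator monotone
functions with $f(1)=1$ and $f(t)=tf(t^{-1})$. If $f$ is regular, that is
$f(0)>0$, the metric adjusted skew information is
\[
I^f_\rho(A)=\frac{f(0)}2\sum_{i,k}\frac{(p_i-p_k)^2}{p_kf(p_i/p_k)}\,|A_{ik}|^2.
\]
For self-adjoint $A$ a direct calculation gives
\begin{equation}\label{fs}
\frac{1-s^2}2\,J^s_\rho(A)=I^{f_s}_\rho(A),\qquad
f_s(t)=\frac{(1+t)^2-s^2(1-t)^2}{2(1+t)}\,.
\end{equation}
These are Hansen's extremal skew informations. Every $I^f$ is an average of
them with respect to a probability measure on $[0,1)$ that depends only on $f$
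\cite{Hansen}, and $I^{f_0}$ is the largest of all \cite{ACH}.

We consider a spin with Hilbert space $\mathbf C^d$ at each of the $n=L^\nu$
sites of $(\mathbf Z/L\mathbf Z)^\nu$. Let $\mathcal A$ be the algebra of
finitely supported operators on $\mathbf Z^\nu$, and let $a_x$ be the translate
of $a\in\mathcal A$ by $x$. For large $L$ the sum $S_n(a)=\sum_xa_x$ over the
periodic lattice is defined, and
\begin{equation}\label{bracket}
[S_n(a),S_n(b)]=S_n(\{a,b\}),\qquad\{a,b\}=\sum_{x\in\mathbf Z^\nu}[a_x,b].
\end{equation}
Given states $\rho_n$ we write $D_n=D_{\rho_n}$ and define the fluctuation
operators
\[
F_n(a)=n^{-1/2}\bigl(S_n(a)-\Tr\rho_nS_n(a)\bigr).
\]
We say that $a$ has bounded fluctuations if $\|F_n(a)\|_{\rho_n}$ is bounded.

A compact Lie group $G$ with Lie algebra $\g$ acts on each spin by a unitary
representation $u$, with $u(\exp\xi)=\exp(-ih_\xi)$. We extend $h_\zeta$
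linearly to $\zeta$ in the complexification $\gc$, and we let $\rho_n^g$ denote
the state transformed by $u(g)^{\otimes n}$. A channel is covariant if it
intertwines the actions of $G$.

\subsection{The conversion principle}

\begin{definition}
A sequence of states $\rho=(\rho_n)$ is said to be regular if it satisfies the
following conditions.
\begin{enumerate}[(R1)]
\item For each $a\in\mathcal A$ there is a number $\omega(a)$ with
$\|n^{-1}S_n(a)-\omega(a)\|_{\rho_n}\to0$.
\item For each $a\in\mathcal A$ and $\eps>0$ there is a $b\in\mathcal A$ with
bounded fluctuations such that
$\limsup\|D_nF_n(a)-F_n(b)\|_{\rho_n}<\eps$.
\item Let $G_\rho$ be the subgroup of $G$ fixing $\omega$, and $\g_\rho$ its
Lie algebra. Then $\rho_n$ is $G_\rho$-invariant for large $n$, and
$\liminf\|D_nF_n(h_\xi)\|_{\rho_n}>0$ for $\xi\in\g\setminus\g_\rho$.
\item The distribution of $-n^{-1}\log\rho_n$ in the state $\rho_n$
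concentrates at a number $\mathsf s$.
\end{enumerate}
\end{definition}

We show in Proposition~\ref{examples} that product states and Gibbs states
without phase coexistence are regular, and we treat gapped ground states there
as well. For regular sequences the densities
\[
J^s(\rho,\zeta)=\lim_{n\to\infty}n^{-1}J^s_{\rho_n}\bigl(S_n(h_\zeta)\bigr)
\]
exist by Lemma~\ref{space}. They are Hermitian forms in $\zeta\in\gc$.

Let $\sigma=(\sigma_m)$ be a second regular sequence, possibly with another
lattice dimension, spin and representation of $G$. Choose sizes $m=m(n)$ with
$m/n\to r>0$. We say that channels $\Lambda_n$ \emph{convert $\rho$ into
$\sigma$ at rate $r$} if $\|\Lambda_n(\rho_n)-\sigma_m\|_1\to0$.

\begin{theorem}\label{covariant}
A regular sequence $\rho$ can be converted into a regular sequence $\sigma$ at
rate $r$ by covariant channels if and only if
\begin{enumerate}[(i)]
\item $G_\rho\subseteq G_\sigma$,
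\item $rJ^s(\sigma,\zeta)\le J^s(\rho,\zeta)$ for all $s\in(-1,1)$ and
$\zeta\in\gc$.
\end{enumerate}
\end{theorem}

Now fix $\beta>0$ and an element $\xi_0\in\g$ invariant under the adjoint
action. In any representation we call the generator $H$ of $\xi_0$ the
Hamiltonian, and $\gamma=e^{-\beta H}/\Tr e^{-\beta H}$ the thermal state. A
\emph{thermal operation} adjoins a finite dimensional representation of $G$ in
its thermal state, applies a unitary that commutes with $G$, and discards a
subsystem. With $h=h_{\xi_0}$, the excess free energy per site in units of
$\beta^{-1}$ is
\[
\mathcal F(\rho)=\beta\omega(h)-\mathsf s+\log\Tr e^{-\beta h}.
\]

\begin{theorem}\label{thermal}
Let $\rho$ and $\sigma$ be regular. If thermal operations convert $\rho$ into
$\sigma$ at rate $r$, then (i) and (ii) hold and
$r\mathcal F(\sigma)\le\mathcal F(\rho)$. Conversely, if (i) and (ii) hold and
$r\mathcal F(\sigma)<\mathcal F(\rho)$, then thermal operations convert $\rho$
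into $\sigma$ at rate $r$.
\end{theorem}

The usual setting, in which only energy is conserved, is included. Given
arbitrary one-site Hamiltonians $h$ and $h'$ for the two systems, take for $G$
the closure of the group $e^{-ith}\oplus e^{-ith'}$. Our operations are then
thermal in the usual sense. The proof of necessity uses only covariance and
preservation of the thermal state, so it applies to any bath.

Notice that the states may be correlated, while the conserved quantities are
sums of one-site terms. We give no estimate for the speed of convergence.

\section{Skew information in the thermodynamic limit}

We often omit the index $n$. By (\ref{bracket}), a commutator of two
fluctuation operators is bounded in operator norm, and a double commutator is
$O(n^{-1/2})$. For a self-adjoint fluctuation operator $Z$ we thus have
\begin{equation}\label{shift}
e^{iZ}F(a)e^{-iZ}=F(a)+i[Z,F(a)]+O(n^{-1/2}).
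\end{equation}

Assume (R1) and (R2). The sequence $\ip{D_nF(a)}{F(b)}_{\rho_n}$ tends to
$\omega(\{a^*,b\})$. It follows from (R2) that $D_nF(a)$ is bounded and that
$\ip{D_nF(a)}{D_nF(b)}_{\rho_n}$ is a Cauchy sequence. Its limit is a
semi-inner product on $\mathcal A$. Let $\mathcal K$ be the associated Hilbert
space and $\hat a$ the class of $a$. The formula $\hat a^*=-\widehat{a^*}$
defines an antiunitary involution on $\mathcal K$.

We say that matrices $A_n$ \emph{represent} $v\in\mathcal K$ if for each
$\eps>0$ there is an $a\in\mathcal A$ with
\[
\|v-\hat a\|<\eps\qquad\text{and}\qquad\limsup\|A_n-D_nF(a)\|_{\rho_n}<\eps.
\]
Every vector is represented by some sequence. Inner products of representing
sequences converge to those in $\mathcal K$, and $A_n^*$ represents $v^*$.

\begin{lemma}\label{space}
There is a self-adjoint contraction $D$ on $\mathcal K$, with $(Dv)^*=-Dv^*$,
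such that $\phi(D_n)A_n$ represents $\phi(D)v$ whenever $A_n$ represents $v$
and $\phi$ is continuous on $[-1,1]$. In particular,
\[
J^s(\rho,\zeta)=\ip{\hat h_\zeta}{(1+sD)^{-1}\hat h_\zeta}.
\]
\end{lemma}

\begin{proof}
Let $A_n=D_nF(a)$, and take $b_j$ from (R2) with $\eps=1/j$. For large $n$ the
matrix $D_nA_n$ is within $1/j$ of $D_nF(b_j)$. Hence $\hat b_j$ converges, and
$D_nA_n$ represents the limit. Since $D_n$ is a contraction, it therefore maps
every representing sequence to a representing sequence. This defines $D$, which
inherits the stated properties from $D_n$. The assertion now holds for
polynomials $\phi$, and in general by uniform approximation.
\end{proof}

Let $v\in\mathcal K$ and $\delta>0$. By (R2) there is a $b$ with bounded
fluctuations such that $F(b)$ is eventually within $\delta$ of a sequence
representing $v$. We call $F(b)$ a \emph{$\delta$-approximant} of $v$. It may
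be taken self-adjoint if $v=v^*$. We have $\|\hat b-Dv\|\le\delta$, and by (R1)
\begin{equation}\label{ccr}
\limsup\bigl\|[F(a)^*,F(b)]-\ip{\hat a}{v}\bigr\|_{\rho_n}
\le2\delta\|\hat a\|\qquad a\in\mathcal A.
\end{equation}

\subsection{Gibbs states and ground states}

Let $k\in\mathcal A$ be self-adjoint and set $K_n=S_n(k)$. This operator serves
only to define a state, and it includes the inverse temperature of that state.
It is unrelated to the conserved quantities.

\begin{proposition}\label{examples}
The following sequences are regular.
\begin{enumerate}[(a)]
\item Product states $\rho_n=\rho_1^{\otimes n}$ of any rank.
\item Gibbs states $\rho_n=e^{-K_n}/\Tr e^{-K_n}$, if they converge on
$\mathcal A$ to an ergodic state $\omega$.
\item Non-degenerate ground states of $K_n$ with a gap at least $\Delta>0$, if
they converge on $\mathcal A$ and $k$ is $G_\rho$-invariant.
\end{enumerate}
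\end{proposition}

The limit points in (b) are translation invariant KMS states. If there is only
one such state it is ergodic, so the hypothesis holds \cite[Section 6.2]{BR}.
This covers all chains \cite{Araki} and all interactions at high temperature.
It also covers critical points with a unique equilibrium state, such as that of
the planar Ising model.

\begin{proof}
Condition (R4) is the law of large numbers in (a) and is trivial in (c). In (b)
it follows from (R1) and the existence of the pressure.

In case (a) every operator has bounded fluctuations, which gives (R1).
Moreover $D_nF(a)=F(b)$, where $b$ is obtained by applying the commutation
operator of the marginal on the support of $a$. This gives (R2).

In case (b), let $\bar a$ be the average of the translates of $a$ over a fixed
cube. Translation invariance gives
$\|n^{-1}S_n(a)-\omega(a)\|_{\rho_n}\le\|\bar a-\omega(a)\|_{\rho_n}$. The
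limit of the right hand side is small for a large cube by ergodicity. This
proves (R1).

We prove (R2) for (b) and (c) together. We have $D_n=\chi(\ad K_n)$, where
$\chi(w)=\tanh(w/2)$ in case (b) and $\chi(w)=w/\max(|w|,\Delta)$ in case (c).
The function $\psi(w)=\chi(w)/w$ is positive, continuous and bounded, and
$w^2\le C(1+w^2)w\chi(w)$. Put $\partial a=\{k,a\}$, so that
$[K_n,F(a)]=F(\partial a)$. Let $\mu_n$ be the spectral measure of $\ad K_n$ in
the vector $F(a)$, and put $\pi_n=w\chi(w)\mu_n$. The moments of this positive
measure converge:
\[
\int w^j\,d\pi_n=\Tr\rho_n[F(a)^*,F(\partial^{j+1}a)]
\to\omega(\{a^*,\partial^{j+1}a\}).
\]
Each commutator enlarges the support of a term by a bounded number of sites, so
the limit is at most $C^{j+1}(j+2)!$ in absolute value. Therefore $\pi_n$
converges weakly, with all moments, to a measure $\pi$ with a finite
exponential moment. Polynomials are then dense in $L^2((1+w^2)\pi)$. For a
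polynomial $q$ and $b=\partial q(\partial)a$ we have
\[
\|D_nF(a)-F(b)\|_{\rho_n}^2=\int|\psi-q|^2w^2\,d\mu_n
\le C\int|\psi-q|^2(1+w^2)\,d\pi_n,
\]
and similarly $\|F(b)\|_{\rho_n}^2\le C\int|q|^2(1+w^2)\,d\pi_n$. This proves
(R2). In case (c) we have $\|F(a)\|_{\rho_n}=\|D_nF(a)\|_{\rho_n}$, so all
fluctuations are bounded and (R1) follows.

It remains to prove (R3). Its first part is clear in cases (a) and (c). If
$\hat h_\xi=0$, boundedness of the fluctuations gives $\omega(\{h_\xi,a\})=0$
for all $a$, and so $\xi\in\g_\rho$.

In case (b) we use that $\omega$ is a KMS state on a simple $C^*$-algebra. By
uniqueness of the modular group, an automorphism preserving $\omega$ commutes
with the dynamics generated by $i\partial$ \cite[Section 5.3]{BR}. For
$g\in G_\rho$ the traceless operator
$K_n-u(g)^{\otimes n}K_nu(g^{-1})^{\otimes n}$ thus commutes with all one-site
operators, and so it vanishes.

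Finally suppose that $\hat h_\xi=0$. For $a=h_\xi$ we get
$\int\psi\,d\pi=\|\hat h_\xi\|^2=0$, so $\pi=0$. Hence
$\|F(b)\|_{\rho_n}\to0$ for the self-adjoint operator $b=i\partial h_\xi$, and
$\omega(\{b,a\})=0$ for all $a\in\mathcal A$. Since $\mathcal A$ is a core for
the dynamics of the interaction $b$, this dynamics preserves $\omega$. It
therefore commutes with the dynamics of $k$, and as before $[K_n,S_n(b)]=0$.
Thus $(\ad K_n)^2S_n(h_\xi)=0$. As $\ad K_n$ is diagonalizable we obtain
$[K_n,S_n(h_\xi)]=0$, and so $\xi\in\g_\rho$.
\end{proof}

\subsection{Necessity of the inequalities}

\begin{proposition}\label{necessity}
If covariant channels $\Lambda_n$ convert $\rho$ into $\sigma$ at rate $r$,
then (i) and (ii) hold.
\end{proposition}

\begin{proof}
Put $\tilde\sigma_m=\Lambda_n(\rho_n)$. This state is $G_\rho$-invariant for
large $n$ and has the same limit as $\sigma_m$, which gives (i).

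The adjoint of $\Lambda_n$ intertwines the commutators with the generators.
Schwarz's inequality and (\ref{J}) therefore give
$J^s_{\tilde\sigma_m}(S_m(h_\zeta))\le J^s_{\rho_n}(S_n(h_\zeta))$. It
suffices to prove that
\begin{equation}\label{lsc}
\liminf J^s_{\tilde\sigma_m}(A)\ge J^s(\sigma,\zeta),\qquad A=F_m(h_\zeta),
\end{equation}
where fluctuations now refer to $\sigma$.

Let $X=X_1+iX_2$ be a $\delta$-approximant of $(1+sD)^{-1}\hat h_\zeta$, with
$X_j$ self-adjoint. The expression maximized in (\ref{J}), evaluated in
$\sigma_m$ at $X$, is eventually $J^s(\sigma,\zeta)+O(\delta)$. We replace $X$
by $B=B_1+iB_2$, where $B_j=t^{-1}\sin tX_j$. The quadratic part of the
expression is
\[
2(B_1^2+B_2^2)+2is[B_1,B_2],
\]
and $B_j^2\le X_j^2$. Since double commutators tend to zero, we have in
operator norm
\begin{align*}
[A^*,B_j]&=[A^*,X_j]\cos tX_j+o(1),\\
[B_1,B_2]&=[X_1,X_2]\cos tX_1\cos tX_2+o(1).
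\end{align*}
The commutators on the right are bounded, and
$\|(1-\cos tX_j)\sigma_m^{1/2}\|_2\le t\|X_j\|_{\sigma_m}=O(t)$. The
replacement thus lowers the value by at most $O(t)+o(1)$. For fixed $t$ the
operator inside the trace is now bounded uniformly in $m$, so we may replace
$\sigma_m$ by $\tilde\sigma_m$. Letting $t\to0$ and then $\delta\to0$ we obtain
(\ref{lsc}).
\end{proof}

\section{Gaussian models}

Consider finitely many oscillators with annihilation operators $c_j$, in
thermal states with mean occupation numbers $(1-t_j)/2t_j$, where
$0<t_j\le1$. We add finitely many independent classical standard normal
variables $x_i$, and call the resulting state $\varphi$. Let $\mathcal V$ be
the complex span of the $c_j$, $c_j^*$ and $x_i$. These vectors are orthogonal
for $\ip\cdot\cdot_\varphi$, and the commutation operator is given by
\[
Dc_j^*=t_jc_j^*,\qquad Dc_j=-t_jc_j,\qquad Dx_i=0.
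\]
Moreover $\|c_j\|^2=1/t_j$ and $\|x_i\|^2=2$.

A \emph{Gaussian model} is such a system together with a linear map
$\ell\colon\gc\to\mathcal V$ satisfying $\ell_\xi^*=-\ell_\xi$ for $\xi\in\g$.
Its state $\varphi_\xi$ is the translate of $\varphi$ in which
$b\in\mathcal V$ has mean $i\ip{\ell_\xi}b$. We set
\[
J^s_\varphi(\zeta)=\ip{\ell_\zeta}{(1+sD)^{-1}\ell_\zeta}
=\max_{b\in\mathcal V}\bigl(2\Rea\ip{\ell_\zeta}b-\ip b{(1+sD)b}\bigr).
\]

The next lemma is the comparison theorem of Yamaguchi and Tajima \cite{YT},
here with classical variables allowed. Its linear algebra is a form of the
theorem on Hilbert couples in \cite{Ameur}. We include a short proof.

\begin{lemma}\label{comparison}
Suppose that two Gaussian models satisfy
$J^s_{\varphi'}(\zeta)\le J^s_\varphi(\zeta)$ for all $s$ and $\zeta$. Then
there is a channel mapping $\varphi_\xi$ to $\varphi'_\xi$ for all $\xi\in\g$.
\end{lemma}

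\begin{proof}
We first find a linear map $T\colon\mathcal V'\to\mathcal V$, with Hilbert
space adjoint $T^\dagger$, such that
\begin{equation}\label{T}
T^\dagger(1\pm D)T\le1\pm D',\qquad T^\dagger\ell=\ell'.
\end{equation}
Consider the triples $(A_+,A_-,T^\dagger\ell)$ with
$A_\pm\ge T^\dagger(1\pm D)T$ and $T$ arbitrary. They form a convex set, which
is closed since $2T^\dagger T\le A_++A_-$. Suppose that it does not contain
$(1+D',1-D',\ell')$. Then some real linear functional
\[
(A_+,A_-,\lambda)\mapsto\Tr Y_+A_++\Tr Y_-A_--2\Rea\Phi(\lambda)
\]
has infimum over the set strictly greater than its value at this point.
Necessarily $Y_\pm\ge0$, and after adding a small multiple of the identity we
may assume $Y_\pm>0$. Simultaneous diagonalization gives a basis $(b_j)$ of
$\mathcal V'$ and numbers $s_j\in(-1,1)$ with
\[
Y_\pm=\frac12\sum_j(1\pm s_j)|b_j\rangle\langle b_j|.
\]
We may write $\Phi(\lambda)=\sum_j\ip{\lambda_{\zeta_j}}{b_j}$ for some
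$\zeta_j\in\gc$. Since the vectors $Tb_j$ can be chosen independently, the
infimum equals $-\sum_jJ^{s_j}_\varphi(\zeta_j)$. The value at the point is at
least $-\sum_jJ^{s_j}_{\varphi'}(\zeta_j)$. This contradicts the hypothesis.

The solutions of (\ref{T}) form a convex set that contains
$b\mapsto(Tb^*)^*$ along with $T$. We may thus assume that $T$ preserves the
involution. For self-adjoint $b\in\mathcal V'$ put
\[
e^{ib}\mapsto e^{iTb}\exp\bigl(-\tfrac14(\|b\|^2-\|Tb\|^2)\bigr).
\]
Such a formula defines a quasi-free channel, in the Heisenberg picture,
whenever the form $1+D'-T^\dagger(1+D)T$ is non-negative \cite{DW}. Comparison
of characteristic functions shows that it maps $\varphi_\xi$ to
$\varphi'_\xi$.
\end{proof}

\subsection{The Gaussian limit of a regular sequence}

We need von Neumann's model for the joint measurement of
$A_j=n^{-1/2}S_n(a_j)+\text{const}$, where $a_1,\dots,a_q$ are self-adjoint.
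Let $x_j$ and $p_j$ be position and momentum on $L^2(\mathbf R^q)$, and let
$\psi_\eta$ be the centered Gaussian wave function of width $\eta$. Define an
isometry by $Vv=e^{-iA\cdot p}(v\otimes\psi_\eta)$. We have
\[
e^{iA\cdot p}x_je^{-iA\cdot p}
=x_j+\int_0^1e^{i\tau A\cdot p}A_je^{-i\tau A\cdot p}\,d\tau.
\]
Expanding as in (\ref{shift}) we obtain, for any matrix $\Xi$ with
$\|\Xi\|_2=1$,
\begin{equation}\label{pointer}
\|(x_jV-VA_j)\Xi\|_2\le C\eta+\frac C\eta\max_i\|[A_i,A_j]\Xi\|_2
+O(\eta^{-2}n^{-1/2}),
\end{equation}
where $C$ depends only on $q$.

We write $\rho_{n,\xi}=e^{-iF(h_\xi)}\rho_ne^{iF(h_\xi)}$, which is the state
$\rho_n^g$ for $g=\exp(\xi/\sqrt n)$.

\begin{theorem}\label{LAN}
Let $\rho$ be regular and let $\eps,R>0$. There are Gaussian models
$\varphi^-$ and $\varphi^+$ with
\[
J^s_{\varphi^-}(\zeta)\le J^s(\rho,\zeta),\qquad
J^s_{\varphi^+}(\zeta)\ge(1-\eps)J^s(\rho,\zeta)
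\]
for all $s$ and $\zeta$, and with the following property. For either model
$\varphi$ and all large $n$ there are channels $\Gamma_n$ and $\Gamma_n'$ such
that
\[
\|\Gamma_n(\rho_{n,\xi})-\varphi_\xi\|_1\le\eps,\qquad
\|\Gamma'_n(\varphi_\xi)-\rho_{n,\xi}\|_1\le\eps\qquad|\xi|\le R.
\]
\end{theorem}

\begin{proof}
We use parameters $N,\eta,\kappa,M,\delta$, to be chosen in this order. In this
proof $o(1)$ denotes a quantity whose upper limit as $n\to\infty$ tends to zero
with $\delta$. It is uniform in $|\xi|\le R$ and in the time $\tau$ below,
since the local operators involved range over a bounded finite dimensional set.
We write $A\approx B$ if $\|A-B\|_{\rho_n}=o(1)$. We also put
$\Omega=\rho_n^{1/2}$ and $\Theta(t)=\frac12\arccos t$. At the matrix entry
$(i,k)$ the operator $\Theta(D_n)$ is the angle with
\begin{equation}\label{angle}
\sqrt{p_k}=\sqrt{p_i+p_k}\,\cos\Theta,\qquad
\sqrt{p_i}=\sqrt{p_i+p_k}\,\sin\Theta.
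\end{equation}

\emph{The model.} Let $0<\kappa\le1/2$, and let $P_0$ and $P_\kappa$ be the
spectral projections of $D$ for $t=0$ and for $0<|t|\le\kappa$. The vectors
$\hat h_\zeta$ form a finite dimensional space. Hence
$\|P_\kappa\hat h_\zeta\|\le\eps_\kappa\|\hat h_\zeta\|$, where
$\eps_\kappa\to0$ as $\kappa\to0$.

Divide $(\kappa,1]$ into $M$ intervals, on each of which $\Theta$ varies by at
most $1/M$. For each interval, with spectral projection $P$, choose a basis of
$\{D^{-1}P\hat h_\zeta:\zeta\in\gc\}$ that is orthonormal for
$\ip\cdot{D\,\cdot}$. We obtain at most $M\dim G$ vectors $v_j$, with
$\|v_j\|^2\le1/\kappa$. Let $t_j$ be the left endpoint of the corresponding
interval for $\varphi^-$, and the right endpoint for $\varphi^+$.

The vectors $-iP_0\hat h_\xi$, $\xi\in\g$, form a real space of self-adjoint
vectors. Choose an orthogonal basis $u_1,\dots,u_q$ with $\|u_i\|^2=2$. With
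$z_j=\ip{v_j}{\hat h_\xi}$ we then have
\[
\hat h_\xi=\sum_j(z_jDv_j+\bar z_jDv_j^*)+\frac i2\sum_i\theta_iu_i
+P_\kappa\hat h_\xi,
\]
where $\xi\mapsto\theta$ is a linear map onto $\mathbf R^q$. We define the
model by
\[
\ell_\xi=DX+\frac i2\sum_i\theta_ix_i,\qquad X=\sum_j(z_jc_j^*+\bar z_jc_j).
\]
Thus $\varphi_\xi$ is the product of the oscillator state
$\varphi^{\text{osc}}_\xi=e^{-iX}\varphi^{\text{osc}}_0e^{iX}$ and the normal
law with mean $\theta$.

The form $J^s_\varphi$ is obtained from the formula in Lemma~\ref{space} by
changing the function $(1+st)^{-1}$. For $|t|>\kappa$ it is replaced by
$t^{-1}t'(1+st')^{-1}$, where $t'=\pm t_j$ is the rounded value of $t$. For
$0<|t|\le\kappa$ it is replaced by zero. The function $|t|/(1+st)$ increases
with $|t|$ on each half-axis, and the omitted part is at most
$2\eps_\kappa^2\|\hat h_\zeta\|^2\le4\eps_\kappa^2J^s(\rho,\zeta)$. This proves
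the two inequalities for small $\kappa$.

\emph{The oscillators.} We exchange part of the state with the oscillators by a
beam splitter. Coupling collective spins to a boson field was used for qubits
in \cite{GJK}. Let $B_j$ be a $\delta$-approximant of $v_j$, and set
\[
Y=\sum_j(z_jB_j+\bar z_jB_j^*),\qquad Y_0=F(h_\xi)-Y.
\]
Then $D_nY_0$ represents $(P_0+P_\kappa)\hat h_\xi$ up to $O(\delta)$. By
(\ref{ccr}) we have $[Y,B_j]\approx\bar z_j$ and $[Y_0,B_j]\approx0$. Define
\[
Q=i\sum_j(B_j\otimes c_j-B_j^*\otimes c_j^*),\qquad
U(\tau)=e^{-i(Y_0+Y\sin\tau)}\otimes e^{-iX\cos\tau}.
\]
The operator $Q$ does not depend on $\xi$. It is essentially self-adjoint on
the vectors with finitely many quanta, since these are analytic. By
(\ref{shift}) and Duhamel's formula,
\begin{gather*}
U^*B_jU\approx B_j+i\bar z_j\sin\tau,\qquad U^*c_jU=c_j-iz_j\cos\tau,\\
iU^*\dot U\approx Y\cos\tau-X\sin\tau,
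\end{gather*}
where the errors act only on the spins. When this is inserted in
$U^*QU-iU^*\dot U$ the linear terms cancel, and
\[
U^*QU-iU^*\dot U=Q+\text{const}+E.
\]
Here $E$ is a finite sum of tensor products of a matrix $\approx0$ with a fixed
polynomial of degree at most one in the $c_j$ and $c_j^*$.

Put $\Omega'=(\varphi_0^{\text{osc}})^{1/2}$ and
$\tilde\Omega=\Omega\otimes\Omega'$. Then $\|[E,\tilde\Omega]\|_2=o(1)$.
Translated thermal states have finite mean occupation, so we may differentiate
in the Hilbert--Schmidt norm and obtain
\begin{equation}\label{duhamel}
\Bigl\|\frac d{d\tau}\,e^{i\tau Q}U\tilde\Omega U^*e^{-i\tau Q}\Bigr\|_2
\le\|[Q,\tilde\Omega]\|_2+o(1).
\end{equation}

Let $\vartheta_j=\Theta(t_j)$. For thermal oscillators there are orthonormal
Hilbert--Schmidt operators $\Psi_j$ with
\[
c_j\Omega'=t_j^{-1/2}\sin\vartheta_j\,\Psi_j,\qquad
\Omega'c_j=t_j^{-1/2}\cos\vartheta_j\,\Psi_j.
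\]
Using (\ref{angle}) and Lemma~\ref{space} we calculate
\begin{align*}
\Bigl\|\Bigl[\sum_jB_j\otimes c_j,\tilde\Omega\Bigr]\Bigr\|_2^2
&=\sum_jt_j^{-1}\|\sin\vartheta_j\,B_j\Omega-\cos\vartheta_j\,\Omega B_j\|_2^2\\
&=\sum_jt_j^{-1}\|\sin(\vartheta_j-\Theta(D_n))B_j\|_{\rho_n}^2
\le\frac{\dim G}{\kappa^2M}+o(1).
\end{align*}
The other half of $Q$ gives the same norm. We integrate (\ref{duhamel}) over
$[0,\pi/2]$ and use that
$\|\alpha-\alpha'\|_1\le2\|\alpha^{1/2}-\alpha'^{1/2}\|_2$ for states. With
$W=e^{-i\pi Q/2}$ and $\rho^0_\xi=e^{-iY_0}\rho_ne^{iY_0}$ this gives
\begin{equation}\label{swap}
\bigl\|W(\rho^0_\xi\otimes\varphi_\xi^{\text{osc}})W^*
-\rho_{n,\xi}\otimes\varphi_0^{\text{osc}}\bigr\|_1
\le\frac{2\pi}\kappa\Bigl(\frac{\dim G}M\Bigr)^{1/2}+o(1).
\end{equation}

\emph{The classical variables.} It remains to pass between $\rho^0_\xi$ and the
normal law with mean $\theta$. The constants in this step do not depend on
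$\kappa$, $M$ or $\delta$. Let $L_i$ be a self-adjoint $\delta$-approximant of
$u_i$, and put $\Omega_\tau=e^{-i\tau Y_0}\Omega e^{i\tau Y_0}$ for
$0\le\tau\le1$. By (\ref{angle}),
\[
\|[Y_0,\Omega]-(D_nY_0)\Omega\|_2=\|\phi(D_n)D_nY_0\|_{\rho_n},\qquad
\phi=\frac1{\cos\Theta+\sin\Theta}-\cos\Theta.
\]
The function $\phi$ is continuous and vanishes at $t=0$. Hence
\[
-i[Y_0,\Omega]=\tfrac12\,\theta\cdot L\,\Omega+O(\eps_\kappa)+o(1).
\]
By (\ref{shift}) and (\ref{ccr}) we also have
$e^{i\tau Y_0}L_ie^{-i\tau Y_0}\approx L_i+\tau\theta_i$ and
$\|[L_i,L_j]\Omega_\tau\|_2=o(1)$. It follows that $\|L_i\Omega_\tau\|_2$ is
bounded and that
\[
\dot\Omega_\tau=\tfrac12\,\theta\cdot(L-\tau\theta)\Omega_\tau
+O(\eps_\kappa)+o(1).
\]

Let $V$ be the measurement isometry for $L_1,\dots,L_q$ with width $\eta$. We
regard $\Xi_\tau=V\Omega_\tau$ as a matrix valued function on $\mathbf R^q$ of
unit $L^2$-norm. By (\ref{pointer}) the norm of $|x|\,\Xi_\tau$ is bounded, and
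\[
\dot\Xi_\tau=\tfrac12\,\theta\cdot(x-\tau\theta)\Xi_\tau
+O(\eps_\kappa+\eta)+o(1).
\]
Put $e_\theta(x)=\exp(\theta\cdot x/2-|\theta|^2/4)$, and let
$\tilde e_\theta$ be this function cut off at $|x|\le N$. We solve the
differential equation for $|x|\le N$ and use Chebyshev's inequality for
$|x|>N$. The result is
\begin{equation}\label{ratio}
\|\Xi_1-\tilde e_\theta\,\Xi_0\|\le C/N+C_N(\eps_\kappa+\eta)+o(1),
\end{equation}
which can be made arbitrarily small.

Let $\mathsf P$ be the probability measure $\|\Xi_0(x)\|_2^2\,dx$. By
(\ref{ratio}), measuring $x$ in the state $\rho^0_\xi$ gives a law close to
$\tilde e_\theta^2\mathsf P$ in total variation. Conversely, given $x$ we
prepare the state $\Xi_0(x)^*\Xi_0(x)/\|\Xi_0(x)\|_2^2$. This is the recovery
map of Petz \cite{Petz}. It sends $\tilde e_\theta^2\mathsf P$ to
$\int\tilde e_\theta^2\,\Xi_0^*\Xi_0\,dx$, which by (\ref{ratio}) is close in
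trace norm to $\int\Xi_1^*\Xi_1\,dx=\rho^0_\xi$.

Now let the parameters and $n$ vary so that $N\to\infty$ and the error in
(\ref{ratio}) tends to zero. Then $\int\tilde e_\theta^2\,d\mathsf P\to1$,
uniformly for $|\xi|\le R$. The corresponding values of $\theta$ fill a
neighborhood of zero. By the continuity theorem for Laplace transforms,
$\mathsf P$ tends weakly to the standard normal law. Couple $x\sim\mathsf P$
with a standard normal $x'$ so that $x-x'\to0$ in probability. By Scheff\'e's
argument $\tilde e_\theta(x)^2-e_\theta(x')^2\to0$ in $L^1$, uniformly for
$|\xi|\le R$. The two conditional distributions of the coupling therefore carry
$\tilde e_\theta^2\mathsf P$ and the normal law with mean $\theta$ into each
other, with vanishing error.

We choose $N$, $\eta$ and $\kappa$ so that these errors are small. We then
choose $M$ so that the bound in (\ref{swap}) is small, and finally $\delta$.
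The channel $\Gamma_n$ adjoins $\varphi_0^{\text{osc}}$, applies $W^*$ and
measures the spins. The channel $\Gamma_n'$ prepares the spins from the
classical variables, applies $W$ and discards the oscillators.
\end{proof}

\section{Covariant conversions}

To apply Theorem~\ref{LAN} we must locate $g$ to within $O(n^{-1/2})$ without
disturbing $\rho_n^g$. At a critical point some observables fluctuate on a
larger scale, and the estimate has to avoid them.

\begin{proposition}\label{localization}
Let $\rho$ be regular and $\eps>0$. There are a number $R$ and instruments with
outcome $\tilde g\in G$ having the following property. For large $n$ and every
input $\rho_n^g$, the joint state of the outcome and the spins is within $\eps$
in trace norm of $\mathsf P_g\otimes\rho_n^g$. Here $\mathsf P_g$ is a
probability measure carried by the elements $\tilde g$ with
\[
\tilde g^{-1}g\in\exp(\xi/\sqrt n)\,G_\rho\qquad\text{for some }|\xi|\le R.
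\]
\end{proposition}

\begin{proof}
If $\xi\notin\g_\rho$ then $\hat h_\xi\ne0$. By (\ref{ccr}) there is thus a
self-adjoint $b$ with bounded fluctuations and $\omega(\{h_\xi,b\})\ne0$. Take
finitely many such operators, enough to detect every non-zero
$\xi\in\g_\rho^\perp$, and let $\mathcal E_0$ be the real span of their
$G_\rho$-orbits. This space is finite dimensional, and its elements have
bounded fluctuations by (R3).

Let $\mathcal E\supseteq\mathcal E_0$ consist of all self-adjoint operators in
a cube. A decreasing sequence of closed subgroups of $G$ is eventually
constant, so for a large cube the restriction of $\omega$ to $\mathcal E$ has
stabilizer $G_\rho$. We give the dual space $\mathcal E^*$ a $G$-invariant
Euclidean norm, and let $|y|_0\le|y|$ be the norm of the restriction of $y$ to
$\mathcal E_0$. Define $\omega_n\in\mathcal E^*$ by
$\omega_n(a)=n^{-1}\Tr\rho_nS_n(a)$. It is fixed by $G_\rho$ and tends to
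$\omega$.

There are $\eps_0,c>0$ such that the following holds for large $n$. If
$|g\omega_n-\omega_n|\le2\eps_0$, then $g=\exp(\xi)g_0$ with $g_0\in G_\rho$
and $\xi\in\g_\rho^\perp$, where
\begin{equation}\label{immersion}
|\exp(\xi)y-y|_0\ge c|\xi|\qquad\text{whenever }|y-\omega_n|\le\eps_0.
\end{equation}
Indeed, for small $\eps_0$ compactness forces $g$ to be near $G_\rho$, so $\xi$
can be taken small. The derivative of $\xi\mapsto\exp(\xi)\omega$, restricted
to $\mathcal E_0$, is injective on $\g_\rho^\perp$.

Let $V$ be the measurement isometry of width one for the operators
$n^{-1/2}S_n(a_j)$, where $(a_j)$ is a basis of $\mathcal E$. We regard
$y=x/\sqrt n$ as an element of $\mathcal E^*$. For the input $\rho_n^g$ put
$y_0=g^{-1}y$. By (\ref{pointer}), (R1) and the choice of $\mathcal E_0$,
\[
\mathbf E\,|y_0-\omega_n|^2\to0,\qquad
\mathbf E\,|y_0-\omega_n|_0^2=O(1/n),
\]
uniformly in $g$.

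Choose a measurable function $\hat g(y)$ that minimizes
$|\hat g^{-1}y-\omega_n|_0$ subject to $|\hat g^{-1}y-\omega_n|\le\eps_0$,
whenever this constraint can be met. Suppose that $|y_0-\omega_n|\le\eps_0$.
Then $g$ meets the constraint, so
$|\hat g^{-1}g\omega_n-\omega_n|\le2\eps_0$ and $\hat g^{-1}g=\exp(\xi)g_0$.
By (\ref{immersion}) and minimality,
\[
c|\xi|\le|\hat g^{-1}y-g_0y_0|_0\le2|y_0-\omega_n|_0.
\]
Put $z=\sqrt n\,\hat g\omega_n$ and $z_0=\sqrt n\,g\omega_n$. We conclude that
$|z-z_0|>t$ has probability at most $C/t^2+o(1)$, uniformly in $g$.

We do not read the pointer $x$, but only make a coarse measurement of the
function $z(x)$. Let $j$ be a smooth real function on $\mathcal E^*$ with
support in the unit ball and $\int j^2=1$. Let $j_T$ be its dilation by a
factor $T$, normalized in $L^2$. We use the Kraus operators $j_T(z'-z(x))$,
with outcome $z'$. Since
\[
\int|j_T(z'-z)-j_T(z'-z_0)|^2\,dz'\le\min\{4,\,C|z-z_0|^2/T^2\},
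\]
the resulting joint state is, for large $T$ and $n$, within $\eps$ of the
product of $j_T(z'-z_0)^2dz'$ and $V\rho_n^gV^*$. We apply a channel that
inverts $V$, and output a $\tilde g$ minimizing
$|z'-\sqrt n\,\tilde g\omega_n|$. If $|z'-z_0|\le T$ then
$|\tilde g\omega_n-g\omega_n|\le2T/\sqrt n$. The assertion follows from
(\ref{immersion}) with $y=\omega_n$ and $R=2T/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{covariant}]
Necessity is Proposition~\ref{necessity}. Assume (i) and (ii), let $\eps>0$,
and take $R$ from Proposition~\ref{localization}. Let $0<\eps'<\eps$. We apply
Theorem~\ref{LAN} with accuracy $\eps'$ to obtain a model $\varphi^+$ for
$\rho$ with radius $R$, and a model $\varphi^-$ for $\sigma$ with radius
$\sqrt rR$.

Put $\lambda^2=(1-\eps')r$. By (ii) we have
$\lambda^2J^s_{\varphi^-}\le J^s_{\varphi^+}$, so Lemma~\ref{comparison}
provides a channel mapping $\varphi^+_\xi$ to $\varphi^-_{\lambda\xi}$. By
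composition we obtain channels that map $\rho_{n,\xi}$ to within $2\eps'$ of
$\sigma_{m,\lambda\xi}$ for $|\xi|\le R$.

The state we want is
$\sigma_m^{\exp(\xi/\sqrt n)}=\sigma_{m,\sqrt{m/n}\,\xi}$. It differs from
$\sigma_{m,\lambda\xi}$ in trace norm by at most
\[
2\bigl|\lambda-\sqrt{m/n}\bigr|\,\|[F(h_\xi),\sigma_m^{1/2}]\|_2
\le2\bigl|\lambda-\sqrt{m/n}\bigr|\,\|D_mF(h_\xi)\|_{\sigma_m}.
\]
This is less than $\eps$ for small $\eps'$ and large $n$.

We now define a channel $\Lambda$. It applies the instrument of
Proposition~\ref{localization}, transforms by $\tilde g^{-1}$, applies the
channel just constructed, and transforms by $\tilde g$. By (i) and (R3) both
$\rho_n$ and $\sigma_m$ are $G_\rho$-invariant. Hence
\[
\|\Lambda(\rho_n^g)-\sigma_m^g\|_1\le4\eps\qquad\text{for all }g\in G.
\]
The average of $\Lambda$ over $G$ is covariant and maps $\rho_n$ to within
$4\eps$ of $\sigma_m$. Finally we let $\eps$ tend slowly to zero with $n$.
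\end{proof}

\section{Thermal operations}

We show that any covariant conversion can be carried out by a thermal
operation if the free energy decreases. We write $\gamma_n$ and $\gamma_m'$ for
the thermal states of the two systems. They commute with every $G$-invariant
operator. The first lemma is a version of the quantum Stein lemma with
invariant tests.

\begin{lemma}\label{stein}
Let $\rho$ be regular and $\eps>0$.
\begin{enumerate}[(a)]
\item There are $G$-invariant projections $P_n$ with $\Tr\rho_nP_n\to1$ and
$\Tr\gamma_nP_n\le e^{-n(\mathcal F(\rho)-\eps)}$ for large $n$.
\item If $0\le E_n\le1$ and $\Tr\gamma_nE_n\le e^{-n(\mathcal F(\rho)+\eps)}$,
then $\Tr\rho_nE_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps'>0$ with $(1+\beta)\eps'<\eps$. Let $\Pi$ and $N$ be the spectral
projections on which $-n^{-1}\log\rho_n$ and $n^{-1}S_n(h)$ are within $\eps'$
of $\mathsf s$ and $\omega(h)$, respectively. Both have probability tending to
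one, and $\Pi$ has rank at most $e^{n(\mathsf s+\eps')}$.

The operators $u(g)^{\otimes n}$ span a space of dimension at most
$(n+1)^{d^2}$. The invariant subspace generated by the range of $\Pi$ thus has
dimension at most $(n+1)^{d^2}e^{n(\mathsf s+\eps')}$. Its projection
$\tilde\Pi$ commutes with the invariant projection $N$, and $P_n=\tilde\Pi N$
satisfies (a).

For (b) we note that
\[
N\Pi\rho_n\Pi N\le e^{-n(\mathsf s-\eps')}N
\le e^{n(\mathcal F(\rho)+(1+\beta)\eps')}\gamma_n,
\]
and that the left hand side is asymptotically equal to $\rho_n$ in trace norm.
\end{proof}

The next proof uses a collision model for a generator of Davies type
\cite{Davies}. A different thermal implementation of covariant channels, on
many copies and with a battery, is given in \cite{FBB}.

\begin{lemma}\label{davies}
Let $T$ be a covariant, completely positive and trace non-increasing map
between systems with thermal states $\gamma$ and $\gamma'$. Suppose that
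$T(\gamma)\le\delta\gamma'$ with $0<\delta<1$, and that
$\|T(\alpha)-\alpha'\|_1\le\eps$ for two states $\alpha$ and $\alpha'$. Then
there is a thermal operation $\Phi$ with
\[
\|\Phi(\alpha)-\alpha'\|_1\le\eps+\sqrt\eps+3\delta+4\delta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
We adjoin the output system in the state $\gamma'$. The compound system has
Hamiltonian $H$ and thermal state $\bar\gamma=\gamma\otimes\gamma'$. On it we
consider the covariant map
\[
\mathcal J(Z)=\gamma\otimes T(\Tr_2Z).
\]
By the covariant Stinespring theorem \cite{KW} we have
$\mathcal J(Z)=\sum_kA_kZA_k^*$, where $\sum_kA_k\otimes e_k$ intertwines the
representations of $G$. Here $(e_k)$ is an orthonormal basis of an auxiliary
representation, chosen to consist of energy eigenvectors with eigenvalues
$\epsilon_k$.

A bath particle is the direct sum of this representation and an invariant unit
vector $e_0$. Let $z$ be its partition function. The interaction
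\[
B=\sum_k\bigl(A_k\otimes|e_k\rangle\langle e_0|
+A_k^*\otimes|e_0\rangle\langle e_k|\bigr)
\]
commutes with $G$. A collision $\exp(-i\sqrt{z\tau}B)$ with a thermal particle
acts on the compound system as
$1+\tau(\mathcal L_++\mathcal L_-)+O(\tau^{3/2})$. The generator
$\mathcal L_+$ has the jump operators $A_k$, and $\mathcal L_-$ has the jump
operators $e^{-\beta\epsilon_k/2}A_k^*$. By repeated collisions, thermal
operations approximate $e^{t\mathcal L}$ to any accuracy, where
$\mathcal L=\mathcal L_++\mathcal L_-$.

Energy conservation gives $A_kH=(H+\epsilon_k)A_k$, and therefore
\[
\sum_ke^{-\beta\epsilon_k}A_kA_k^*=\bar\gamma^{-1}\mathcal J(\bar\gamma)
\le\delta.
\]
Hence $\|\mathcal L_-(Z)\|_1\le2\delta\|Z\|_1$. Moreover
\[
\mathcal L_+(Z)=\mathcal J(Z)-\tfrac12(EZ+ZE),\qquad E=T^*(1)\otimes1.
\]
Since $\Tr T(\alpha)\ge1-\eps$ we have
$\|(1-T^*(1))\alpha\|_1\le\sqrt\eps$. Since $T^*(1)$ is invariant it commutes
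with $\gamma$. We obtain
\begin{gather*}
\|\mathcal L_+(\alpha\otimes\gamma')
-(\gamma\otimes\alpha'-\alpha\otimes\gamma')\|_1\le\eps+\sqrt\eps,\\
\|\mathcal L_+(\gamma\otimes\alpha')\|_1\le2\Tr T(\gamma)\le2\delta.
\end{gather*}
The curve
$Z(t)=e^{-t}\alpha\otimes\gamma'+(1-e^{-t})\gamma\otimes\alpha'$ thus satisfies
\[
\|\dot Z-\mathcal LZ\|_1\le e^{-t}(\eps+\sqrt\eps)+4\delta.
\]
As $e^{t\mathcal L}$ is a contraction, it follows that
\[
\|e^{t\mathcal L}(\alpha\otimes\gamma')-\gamma\otimes\alpha'\|_1
\le\eps+\sqrt\eps+4\delta t+2e^{-t}.
\]
We take $t=\log(1/\delta)$, approximate $e^{t\mathcal L}$ to within $\delta$,
and discard the first system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thermal}]
Suppose that thermal operations $\Phi_n$ perform the conversion. They are
covariant, so (i) and (ii) hold. Assume that
$r\mathcal F(\sigma)>\mathcal F(\rho)$. Take projections $P_m'$ for $\sigma$
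from Lemma~\ref{stein}(a), with a small $\eps$, and put $E_n=\Phi_n^*(P'_m)$.
Since $\Phi_n(\gamma_n)=\gamma'_m$, part (b) applies and gives
$\Tr\rho_nE_n\to0$. But $\Tr\Phi_n(\rho_n)P_m'\to1$, which is a contradiction.

Conversely, assume (i), (ii) and
$r\mathcal F(\sigma)+3\eps<\mathcal F(\rho)$ for some $\eps>0$. Take covariant
channels $\Lambda_n$ from Theorem~\ref{covariant} and projections $P_n$ from
Lemma~\ref{stein}(a). Put $\delta=e^{-n\eps}$. The operator
$C=\Lambda_n(P_n\gamma_nP_n)$ is invariant, so it commutes with $\gamma'_m$.
Let $P'$ be the invariant spectral projection on which $C\le\delta\gamma_m'$.
Then
\[
\Tr\gamma'_m(1-P')\le\delta^{-1}\Tr C\le e^{-n(\mathcal F(\rho)-2\eps)},
\]
and Lemma~\ref{stein}(b) applied to $\sigma$ shows that $\Tr\sigma_mP'\to1$.
The covariant map
\[
T(Z)=P'\Lambda_n(P_nZP_n)P'
\]
therefore satisfies $\|T(\rho_n)-\sigma_m\|_1\to0$ and
$T(\gamma_n)\le\delta\gamma_m'$. The assertion follows from
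Lemma~\ref{davies}.
\end{proof}

\subsection{Completeness of the metric adjusted skew informations}

Let $G$ be the circle group generated by one-site Hamiltonians with integer
eigenvalues. By (\ref{fs}), Hansen's representation and dominated convergence,
the density
\[
I^f(\rho)=\lim_{n\to\infty}n^{-1}I^f_{\rho_n}(S_n(h))
\]
exists for every regular $f\in\mathcal F_{\text{op}}$. Condition (ii) is
equivalent to $rI^f(\sigma)\le I^f(\rho)$ for all such $f$. We obtain:

\begin{corollary}
Let $\rho$ and $\sigma$ be regular, with $G_\rho\subseteq G_\sigma\ne G$ and
$\mathcal F(\sigma)>0$. The suprema of the achievable rates under covariant
channels and under thermal operations are
\[
\inf_f\frac{I^f(\rho)}{I^f(\sigma)}\qquad\text{and}\qquad
\min\left\{\frac{\mathcal F(\rho)}{\mathcal F(\sigma)}\,,\
\inf_f\frac{I^f(\rho)}{I^f(\sigma)}\right\},
\]
respectively, where $f$ runs through the regular functions in
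$\mathcal F_{\text{op}}$.
\end{corollary}

As an example we take product states of qubits with energies $0$ and $1$. Let
the Bloch vector have length $t<1$, and let its component perpendicular to the
energy axis have length $x>0$. Then $J^s=x^2/(2-2s^2t^2)$. With primes
referring to the target state, the thermal rate is
\[
\min\left\{\frac{\mathcal F}{\mathcal F'}\,,\ \frac{x^2}{x'^2}\,,\
\frac{x^2(1-t'^2)}{x'^2(1-t^2)}\right\}.
\]

For Gibbs states the proof of Proposition~\ref{examples} gives
\[
J^s(\rho,\xi_0)=\int\frac{\tanh(w/2)}{w\,(1+s\tanh(w/2))}\,d\pi(w),
\]
where $\pi$ is the limit of the measures
\[
\frac1n\sum_{i,k}(p_k-p_i)(E_i-E_k)\,|S_n(h)_{ik}|^2\,\delta_{E_i-E_k}
\]
and the $E_i$ are the eigenvalues of $K_n$. This is the absorption spectrum of
the conserved observable, whose relation to the Fisher informations is
explained in \cite{SU}. Condition (ii) between two Gibbs states is thus decided
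by their linear response.

The same formula shows that $(1-s)J^s(\rho,\xi_0)\to0$ as $s\to1$. For a
regular sequence of pure states that breaks the symmetry we have $D^2=1$, and
the corresponding limit is positive. No Gibbs state covered by
Proposition~\ref{examples} can therefore be converted into such a sequence at a
positive rate. This extends Marvian's theorem \cite{M20} on the impossibility
of distilling coherence from product states to interacting systems.

\end{document}
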